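# Linearization of Reaction-Diffusion Equations over Long Times

Claude

*Autonomous unpublished manuscript*

## Abstract

Puri and Wiese replaced the Fisher equation and the time-dependent Ginzburg-Landau (TDGL) equation by hierarchies of linear equations, and observed rapid convergence numerically. We ask how many linear equations are needed to reach accuracy $\varepsilon$ up to time $T$. For the Fisher equation we construct a hierarchy in which $\log^*T+\log_2\log(1/\varepsilon)+O(1)$ equations suffice. Here $\log^*$ is the iterated logarithm, and the constant is independent of the initial condition and the dimension. For localized initial conditions, a second hierarchy converges doubly exponentially, uniformly for all times. We also prove that the original hierarchy converges. At fixed accuracy, the worst-case number of levels it needs is of order $\log T$ for the Fisher equation and of order $T$ for the TDGL equation.

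## 1 Introduction

A few nonlinear partial differential equations, such as the Burgers and soliton equations, can be reduced exactly to linear problems. No such reduction is known for typical reaction-diffusion equations,

$$\partial_t\psi=f(\psi)+\nabla^2\psi,\qquad \psi(x,0)=h(x),\qquad x\in\mathbb R^d. \tag{1}$$

The basic examples are the Fisher equation, with $f=\psi-\psi^2$, and the TDGL equation, with $f=\psi-|\psi|^2\psi$ and a scalar or vector order parameter.

Puri and Wiese [1] proposed a substitute. They start from a singular-perturbation solution and correct it repeatedly, each correction solving a linear equation on the whole time interval. Their evidence for convergence is numerical. Since fronts and domains are long-time phenomena, the important question is how the number of levels must grow with the final time $T$.

We obtain the following bounds. Each row gives the number of linear equations that suffice for accuracy $\varepsilon$, apart from a common additive term $\log_2\log(1/\varepsilon)+O(1)$.

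| Equation and data | Hierarchy | Number of equations |
|---|---|---|
| Fisher, $0\le h\le1$ | new (Theorem 1) | $\log^*T$ |
| Fisher, compact support | new (Theorem 2) | no dependence on $T$ |
| Fisher, $\sup h<1$ | Ref. [1] (Theorem 3) | $\log_2T$; order $\log T$ is necessary |
| TDGL, any number of components | Ref. [1] (Theorem 4) | $28\,T$; order $T$ is necessary |

Here $\log^*T$ is the least number of natural logarithms that must be applied to $T$ to reach a value at most 1. For the Fisher equation, the accuracy is pointwise and relative, so it also controls the exponentially small tail that drives the front.

Section 2 reviews earlier work. Section 3 constructs the hierarchies and proves the estimates, and Section 4 discusses their scope.

## 2 Overview of Analytical Results

Consider the Fisher equation with $0\le h\le1$ and $h\not\equiv0$. Aronson and Weinberger [2] showed that $\psi\to1$ locally uniformly. For compactly supported $h$, the level sets lie within a bounded distance of the sphere

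$$|x|=2t-\tfrac{d+2}{2}\log t, \tag{2}$$

by results of Bramson [3] for $d=1$ and Gärtner [4] in general. The delay arises because saturation acts on the leading edge like an absorbing wall [4,5]. In $d=1$, the dependence of the front position on a small initial amplitude was determined in Ref. [6].

The singular-perturbation method [7,8] uses the linear solution

$$\ell=e^{t(1+\nabla^2)}h .$$

In the form used in Ref. [1], it gives

$$\Psi_0=\frac{\phi_0}{1+\phi_0},\qquad \phi_0=e^{t(1+\nabla^2)}\frac{h}{1-h}. \tag{3}$$

Its front has the delay $\frac d2\log t$, in disagreement with Eq. (2).

The partial sums $\Psi_n=\psi_0+\dots+\psi_n$ of Ref. [1] are the Newton iterates for Eq. (1):

$$\partial_t\Psi_{n+1}=\nabla^2\Psi_{n+1}+f(\Psi_n)+f'(\Psi_n)(\Psi_{n+1}-\Psi_n),\qquad \Psi_{n+1}(\cdot,0)=h. \tag{4}$$

This is the quasilinearization of Bellman and Kalaba [9]. Its monotone and quadratic convergence on a fixed time interval is classical; see, e.g., Ref. [10]. Because $\psi=0$ is unstable, however, the usual estimate for the sup-norm error is $\delta_{n+1}\le Ce^{T}\delta_n^2$.

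Two more recent lines of work are close to ours.

- Gonzalez et al. [11] studied Newton's method over whole trajectories in discrete time. They proved global linear convergence, with a prefactor that may grow exponentially in the length of the trajectory. They obtained logarithmic iteration counts for sufficiently contracting dynamics.
- Etessami, Stewart and Yannakakis [12] studied the extinction equations of branching processes. They showed that a Newton step halves the error measured relative to the survival probability. Lemma 1(b) below is an estimate of this type. By itself, it gives a number of levels linear in $T$.

Carleman linearization provides a different hierarchy, with error bounds under a dissipativity condition [13]. We know of no earlier hierarchy with a proven number of levels that is sublinear in $T$ for the Fisher equation with arbitrary data.

We will use Hamilton's gradient estimate [14]: a solution $0<v\le1$ of the heat equation on $\mathbb R^d$ obeys $t|\nabla\log v|^2\le\log(1/v)$. For $v=e^{-t}\ell$, it reads

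$$|\nabla\log\ell|^2\le1-\frac{\log\ell}{t}. \tag{5}$$

Related differential estimates for the Fisher equation appear in Refs. [15,16].

## 3 Analytical Results

Throughout, $h$ is measurable and not almost everywhere zero. Solutions are mild solutions, bounded on finite time intervals, so the comparison principle applies. The positive constants $c$ and $C$ may change from line to line. We call a constant *absolute* if it depends on no parameter, including $d$.

### 3.1 Fisher Equation

Let $0\le h\le1$, and write $\psi=S[h]$ for the exact solution. By comparison,

$$e^{-t}\ell\le\psi\le\min(1,\ell). \tag{6}$$

For a bounded function $V\ge0$, let $W=N_h(V)$ solve the linear problem

$$\partial_tW=\nabla^2W+(1-2V)W+V^2,\qquad W(\cdot,0)=h. \tag{7}$$

Equation (4) is then $\Psi_{n+1}=N_h(\Psi_n)$.

**Lemma 1.** *Let $W=N_h(V)$. The following statements hold on any strip $\mathbb R^d\times(0,T]$.*

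*(a) $W\ge\psi$.*

*(b) If $(1-r)V\le\psi\le V$ with $0\le r<1$, then $(1-r^2)W\le\psi$.*

*(c) Let $K,\mu\ge1$ and $U=S[h/K]$. If $U\le V\le\mu KU$, then $W\le\mu KU$.*

*Proof.* Put $D=\partial_t-\nabla^2-1+2V$. Then

$$DW=V^2,\qquad D\psi=V^2-(V-\psi)^2 .$$

Thus $D\psi\le DW$, which gives (a). In case (b), $D\psi\ge(1-r^2)DW$. In case (c), $D(\mu KU)=\mu KU(2V-U)\ge V^2=DW$. In both cases the initial values are ordered in the same way, and comparison applies. ∎

By (b), the relative error is squared at each step, with no time-dependent constant. It therefore remains to reach a bounded ratio $V/\psi$ in few steps.

Part (c) suggests how to do this. A poor approximation for the data $h/K$ is a good point at which to linearize the problem with data $h$. We will show that such a step converts an error factor $K$ into a factor $C(\log K)^3$. Continuation in a parameter is a classical device; the new point is that the steps can be this large.

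**Continuation in the amplitude.** Fix $T>0$. Set $L_0=T$, and $L_{k+1}=4\log L_k$ as long as $L_k\ge12$. Let $m$ be the first index with $L_m<12$. Define

$$h_k=e^{-(L_k+\dots+L_{m-1})}h\quad(k<m),\qquad h_k=h\quad(k\ge m),$$

and

$$V_0=\min\{1,\;e^{t(1+\nabla^2)}h_0\},\qquad V_{k+1}=\min\{1,\;N_{h_{k+1}}(V_k)\}. \tag{8}$$

Each level requires one linear equation, and the construction contains no unknown constants.

**Theorem 1.** *There is an absolute constant $C$ such that, for every $d$, every $0\le h\le1$, every $T>0$ and every $n\ge\log^*T+C$,*

$$0\le1-\frac{\psi}{V_n}\le\exp\!\big(-2^{\,n-\log^*T-C}\big)\qquad\text{on }\mathbb R^d\times(0,T].$$

**A corrected starting point.** For localized data, the final time can be removed altogether. Define

$$B=\frac{s(1+z)e^{-z}}{s+z},\qquad s=\max(1,t),\qquad z=\max\{0,\log(s/\ell)\}. \tag{9}$$

Like $\Psi_0$, this function is built pointwise from a linear solution. It equals 1 where $\ell\ge s$, and equals $\ell(1+z)/(s+z)$ elsewhere. Hence

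$$\min(1,\ell)/s\le B\le\min(1,\ell). \tag{10}$$

**Theorem 2.** *Let $0\le h\le1$ have compact support, and put $B_0=B$ and $B_{n+1}=N_h(B_n)$. There is $c=c(d,h)>0$ such that, for all $n\ge1$,*

$$0\le1-\frac{\psi}{B_n}\le\exp(-c\,2^n)\qquad\text{on }\mathbb R^d\times(0,\infty).$$

The original hierarchy also converges, but not uniformly in time.

**Theorem 3.** *Let $\sup h<1$, and define $\Psi_n$ by Eqs. (3) and (4).*

*(a) We have $1\ge\Psi_0\ge\Psi_1\ge\dots\ge\psi$. Moreover, with $c$ absolute,*

$$1-\frac{\psi(x,t)}{\Psi_n(x,t)}\le\exp\Big(-\frac{c\,(1-\sup h)\,2^n}{\max(1,t)}\Big).$$

*(b) Suppose that $h$ also has compact support. For each fixed $n$, the boundary of $\{\Psi_n(\cdot,t)\ge\frac12\}$ stays within a bounded distance of the sphere $|x|=2t-\frac d2\log t$ as $t\to\infty$. There is $c_1=c_1(d)>0$ such that*

$$\sup_x\,(\Psi_n-\psi)(x,T)\ge\tfrac14$$

*for all large $T$ and all $n\le c_1\log T$.*

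Theorems 1–3 are proved in Section 3.3.

### 3.2 Time-Dependent Ginzburg-Landau Equation

Let $\psi$ have any number of components, with $|h|\le1$, so that $|\psi|\le1$. With $V=\Psi_n$ and $W=\Psi_{n+1}$, Eq. (4) becomes

$$\partial_tW=\nabla^2W+(1-|V|^2)W-2(V\cdot W)V+2|V|^2V. \tag{11}$$

In the scalar case, the starting point of Ref. [1] is

$$\Psi_0=\frac{\phi_0}{\sqrt{1+\phi_0^2}},\qquad \phi_0=e^{t(1+\nabla^2)}\frac{h}{\sqrt{1-h^2}}. \tag{12}$$

**Theorem 4.** *(a) For any measurable starting function with $|\Psi_0|\le1$,*

$$|\Psi_n-\psi|\le2(3/4)^ne^{7t}. \tag{13}$$

*Moreover, with $n_0=\lceil28T+12\rceil$, we have $|\Psi_n-\psi|\le\exp(-2^{\,n-n_0})$ for $t\le T$ and $n\ge n_0$.*

*(b) There is a smooth periodic scalar $h$ with $\sup|h|<1$ for which the hierarchy started from Eq. (12) satisfies $\inf_x\Psi_n(x,T)\ge T$ whenever $T$ is large and*

$$1\le n\le\frac{T-\log T-C}{\log(3/2)}.$$

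*Proof of (a).* Put $\theta=V-\psi$ and $\Theta=W-\psi$. Subtracting the TDGL equation from Eq. (11) gives

$$(\partial_t-\nabla^2)\Theta=(1-|V|^2)\Theta-2(V\cdot\Theta)V+R,$$

where

$$R=2(V\cdot\theta)\theta+|\theta|^2\psi=2(V\cdot\theta)V-(V\cdot\theta)\psi-(\psi\cdot\theta)\psi .$$

Write $\omega=\Theta/|\Theta|$, $v=|V|$ and $q=|V\cdot\omega|$. Kato's inequality gives

$$(\partial_t-\nabla^2)|\Theta|\le(1-v^2-2q^2)|\Theta|+R\cdot\omega. \tag{14}$$

The second form of $R$ shows that $R\cdot\omega\le(2vq+v+1)|\theta|$.

Assume that $|\theta|\le\eta:=2(3/4)^ne^{7t}$, which holds for $n=0$. Where $|\Theta|>\frac34\eta$, we have $|\theta|\le\frac43|\Theta|$. There the right side of Eq. (14) is at most $|\Theta|$ times

$$1-v^2-2q^2+\tfrac43(2vq+v+1)\le\tfrac73+\tfrac43v-\tfrac19v^2\le\tfrac{19}3<7 .$$

So $(|\Theta|-\frac34\eta)_+$ is a subsolution of $\partial_tu=\nabla^2u+7u$ with zero initial value, and it vanishes. This proves Eq. (13) by induction.

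Let $\delta_n$ be the supremum of $|\Psi_n-\psi|$ for $t\le T$. If $\delta_n\le1$, the first form of $R$ gives $|R|\le5\delta_n^2$. Equation (14) then yields

$$5e^T\delta_{n+1}\le(5e^T\delta_n)^2 .$$

Finally, Eq. (13) gives $5e^T\delta_{n_0}\le10e^{8T}(3/4)^{n_0}\le e^{-1}$.

*Proof of (b).* For small $\sigma>0$, choose $h$ so that

$$\phi_0=\sigma\,(e^{-3t}\cos2x_1-e^{-15t}\cos4x_1).$$

The function $u=e^{-t}(\Psi_1-\Psi_0)$ vanishes initially and obeys

$$\partial_tu=\nabla^2u-3\Psi_0^2u+e^{-t}b,\qquad b=-\frac{3\phi_0|\nabla\phi_0|^2}{(1+\phi_0^2)^{5/2}}.$$

We have $|\Psi_0|\le2\sigma e^{-3t}$ and $|b|\le C\sigma^3e^{-9t}$, so $|u|\le C\sigma^3$.

For $g=\alpha\cos2x_1+\beta\cos4x_1$, the spatial mean of $g|\nabla g|^2$ is $3\alpha^2\beta$. The mean of $b$ is therefore $9\sigma^3e^{-21t}+O(\sigma^5e^{-15t})$. By Duhamel's formula, $u$ converges uniformly to the time integral of the mean of $-3\Psi_0^2u+e^{-t}b$. This integral is $\frac9{22}\sigma^3+O(\sigma^5)$. Fixing $\sigma$ small, we obtain $\Psi_1\ge\kappa e^t$ for some $\kappa>0$ and all large $t$.

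Suppose now that $V=\Psi_k\ge M_k\ge2$ for $s_k\le t\le T$. Then $Y=\Psi_{k+1}-\frac23M_k$ satisfies

$$(\partial_t-\nabla^2+3V^2-1)Y=2V^2(V-M_k)+\tfrac23M_k\ge0 .$$

By Eq. (13), all levels are bounded by $3e^{7T}$ for $t\le T$. Since $3V^2-1\ge M_k^2$, comparison gives $Y\ge-6e^{7T}e^{-M_k^2(t-s_k)}$. The assumption therefore holds at level $k+1$ with

$$M_{k+1}=\tfrac23M_k-1,\qquad s_{k+1}=s_k+(7T+2)/M_k^2 .$$

Start from $M_1=\kappa e^{T-1}$ and $s_1=T-1$. Then $M_n+3=(2/3)^{n-1}(M_1+3)$, so $M_n\ge T$ in the stated range of $n$. Also $M_k\ge(3/2)^{n-k}T$ for $k\le n$. Hence $s_n-s_1\le\frac45(7T+2)/T^2\le1$ for large $T$, so $s_n\le T$. ∎

In this example, every fixed level $n\ge1$ diverges as $t\to\infty$, although $|\psi|\le1$. The example changes sign, and this is essential. For scalar data with $0\le h\le1$, Theorem 1 holds for the TDGL equation too, with Eq. (11) in place of Eq. (7). We verify this at the end of Section 3.3.

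### 3.3 Error Estimates for the Fisher Equation

We need two lemmas. Both use barriers in which the logarithm of a solution serves as the spatial coordinate, so that no assumption on the shape of the front is needed. The barriers implement the absorbing-wall picture of Refs. [4,5]. For compactly supported data, Lemma 2 is a pointwise form of Eq. (2), and we do not claim that front position as new.

**Lemma 2.** *(a) For all $0\le h\le1$, we have $\psi\ge cB$ with $c$ absolute.*

*(b) If $h$ has compact support, then $N_h(B)\le C(d,h)\,B$.*

*Proof.* We work at times $t\ge1$, and let $z=\log(t/\ell)$ take either sign. Put $P=|\nabla z|^2$. Then $\partial_tz-\nabla^2z=t^{-1}-1-P$. For any smooth $g(t,z)$, it follows that

$$(\partial_t-\nabla^2-1)(\ell g)=\ell\,\mathcal Mg,\qquad \mathcal Mg=g_t+(t^{-1}-1)g_z+P(g_z-g_{zz}). \tag{15}$$

Equation (5) becomes

$$P\le1+(z-\log t)/t. \tag{16}$$

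*(a)* Let $t_0=e^6$. For $t\le t_0$, Eqs. (6) and (10) give $\psi\ge e^{-t_0}B$. For $t\ge t_0$ and $z\ge0$, set

$$\gamma=1-\alpha-\frac{1-\beta}{t},\qquad \alpha=e^{-z/t},\qquad \beta=e^{-z/2}.$$

By concavity, $1-\beta\le\frac t2(1-\alpha)$. Thus

$$\frac{z}{2(t+z)}\le\gamma\le\min(1,z/t).$$

Also $\gamma_z-\gamma_{zz}=\alpha/t+\alpha/t^2-3\beta/(4t)>0$. We may therefore insert the upper bound (16) in Eq. (15), obtaining

$$\begin{aligned}\mathcal M\gamma&\le\frac{\alpha}{t^2}\Big(2-\log t+\frac{z-\log t}{t}\Big)+\frac{1-\beta}{t^2}-\frac{(1+z-\log t)\beta}{2t^2}-\Big(1+\frac{z-\log t}{t}\Big)\frac{\beta}{4t}\\&\le\frac{1+\alpha\,(2-\log t+z/t)}{t^2}-\frac{\beta}{8t}.\end{aligned}$$

The last step uses $\log t\le t/6$. For $z\le t$, the last numerator over $t^2$ is at most $1-3/e<0$. For $z\ge t$, it is at most 2, while $\gamma\ge\frac14$. In both cases,

$$\mathcal M\gamma\le\frac{8\gamma}{t^2}-\frac{\beta}{8t}.$$

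Put $F=\eta(t)\,\ell\gamma$, where $\eta=\exp(-t_0+8/t-8/t_0)$. Then

$$(\partial_t-\nabla^2-1)F\le-\frac{\eta\ell\beta}{8t},\qquad F^2\le\eta^2\ell\,\frac{z^2e^{-z}}{t}\le\frac{3\eta^2\ell\beta}{t}.$$

Since $\eta\le1/24$, the function $F$ is a subsolution of the Fisher equation in $\{z>0,\ t>t_0\}$. It vanishes at $z=0$, and it lies below $\psi$ at $t=t_0$ by Eq. (6). Hence $\psi\ge F\ge cB$ for $z\ge1$.

In particular, $\psi\ge c$ on $\{z=1\}$. By Eq. (6), the same holds on $\{z\le1,\ t=t_0\}$. Since $\psi$ is a supersolution of the heat equation, the minimum principle gives $\psi\ge c\ge cB$ throughout $\{z\le1,\ t\ge t_0\}$.

*(b)* Put $W=N_h(B)$ and $D=\partial_t-\nabla^2-1+2B$. Since $D\ell=2B\ell\ge B^2$, we have $W\le\ell$. By Eq. (10), this proves the claim on any bounded time interval.

For large times we need a lower bound on $P$. Let $h$ be supported in $|y|\le\rho$. The heat-kernel formula gives $\nabla\log\ell=-(x-\bar y)/(2t)$ for some $|\bar y|\le\rho$. Hence $|x-y|\le2t\sqrt P+2\rho$ on the support of $h$, and

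$$\ell\ge\|h\|_{L^1}(4\pi t)^{-d/2}\exp\big(t-(t\sqrt P+\rho)^2/t\big).$$

Take logarithms, and use $P\le1+z$ from Eq. (16). For $z\ge0$ and $t\ge2$, this gives

$$P\ge1+\frac{z-\delta}{t},\qquad \delta=C\sqrt{1+z}\,\log t .$$

Since $z-\delta\ge-C\log^2t$, we also have $P\ge\frac12$ for large $t$.

Let $G=(2-t^{-1/8})(1+z)+\sqrt{1+z}$. This function satisfies

$$0<G_z\le3,\qquad zG_z-G\ge-3\sqrt{1+z},\qquad G_{zz}=-\tfrac14(1+z)^{-3/2}.$$

For large $t$, therefore,

$$\begin{aligned}t\,\mathcal M(G/t)&\ge G_t+\frac{zG_z-G-\delta G_z}{t}-\frac{G_{zz}}2\\&\ge\frac18\Big[t^{-9/8}(1+z)+(1+z)^{-3/2}\Big]-\frac{C\sqrt{1+z}\,\log t}{t}.\end{aligned}$$

The inequality $X+Y\ge X^{4/5}Y^{1/5}$ bounds the bracket below by $t^{-9/10}\sqrt{1+z}$. Thus $\mathcal M(G/t)\ge0$ for all $z\ge0$ and all $t\ge t_2$, for some $t_2=t_2(d,h)$.

Take $A=t_2e^{t_2}$, and define

$$F=Ae^{-z}G(t,z)\quad(z\ge0),\qquad F=AG(t,0)\quad(z\le0).$$

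- For $z>0$, we have $F=A\ell G/t\ge B$, so $DF\ge2BF\ge B^2$.
- For $z<0$, we have $B=1$, so $DF=\partial_tF+F\ge B^2$.
- At $z=0$, the derivative $F_z$ jumps from $0$ down to $-A/2$. This is the sign allowed for a weak supersolution.

Finally, $F\ge\ell\ge W$ at $t=t_2$. Hence $W\le F$ for $t\ge t_2$. This gives $W\le3A$ for $z\le0$. For $z\ge0$, it gives $W\le\ell\min\{1,3A(1+z)/t\}\le6AB$. ∎

The next lemma is the main estimate. It says that, up to a power of $\log K$, the solution responds linearly when the data are multiplied by $K$.

**Lemma 3.** *There is an absolute constant $C_0\ge1$ such that, for all $0\le h\le1$ and $K\ge1$,*

$$\min\{1,\;K\,S[h/K]\}\le C_0\,(12+\log K)^3\,S[h]\qquad\text{on }\mathbb R^d\times(0,\infty).$$

*Proof.* We have $|S[h]-S[h']|\le e^{t(1+\nabla^2)}|h-h'|$. By approximation, we may therefore assume that $h$ is smooth, has bounded derivatives, and is bounded away from zero. Put

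$$U=S[h/K],\qquad Z=6-\log U,\qquad P=|\nabla Z|^2 .$$

Then $Z\ge6$, and $Z$ and its derivatives are bounded on finite time intervals.

*Step 1: a gradient bound.* We claim that

$$P\le Q:=1-\frac{3}{2Z}+\frac Zt. \tag{17}$$

The term $-3/(2Z)$, which is absent from Hamilton's estimate, is what makes the final bound uniform in time.

Let $\mathcal L=\partial_t-\nabla^2+2\nabla Z\cdot\nabla$. From $\partial_tZ=\nabla^2Z-P-1+U$, we obtain

$$\mathcal LZ=P-1+U,\qquad \mathcal LP=-2\sum_{i,j}(\partial_i\partial_jZ)^2-2UP\le0 .$$

As a function of $(t,Z)$, the bound $Q$ has $Q_Z=3/(2Z^2)+1/t>0$ and $Q_{ZZ}=-3/Z^3$. Wherever $P\ge Q$, it follows that

$$\begin{aligned}\mathcal LQ&=Q_t+Q_Z(P-1+U)-PQ_{ZZ}\\&\ge-\frac Z{t^2}+\Big(\frac3{2Z^2}+\frac1t\Big)\Big(\frac Zt-\frac3{2Z}\Big)+\frac{3Q}{Z^3}=\frac{3Q-9/4}{Z^3}.\end{aligned}$$

This is nonnegative, because $Q\ge\frac34$. Also $P<Q$ for small $t$. The maximum principle proves Eq. (17).

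*Step 2: a subsolution.* Put

$$\Lambda=12+\log K,\qquad t_1=64\Lambda^2,\qquad w=KU=e^{\Lambda-6-Z}.$$

Since $w\le\ell$, Lemma 2(a) and Eq. (10) give

$$\psi\ge c\min(1,w)/t_1\qquad\text{for }t\le t_1. \tag{18}$$

In the region $\{Z>\Lambda,\ t>t_1\}$, define $\gamma(Z)=1-(\Lambda/Z)^{1/4}$. There

$$\gamma'=\frac{(\Lambda/Z)^{1/4}}{4Z},\qquad \gamma''=-\frac{5\gamma'}{4Z},\qquad U=e^{6-Z}\le\frac1{16Z}.$$

Using Eq. (17), we find

$$\begin{aligned}\frac{(\partial_t-\nabla^2-1)(w\gamma)}{w}&=(P-1+U)\gamma'-P\gamma''-U\gamma\\&\le\gamma'\Big(Q-1+U+\frac{5Q}{4Z}\Big)\\&\le\gamma'\Big(\frac{2Z}t-\frac1{8Z}\Big)-\frac{\gamma'}{16Z}.\end{aligned}$$

The first term in the last line is nonpositive if $Z\le\sqrt t/4$. Otherwise $Z\ge2\Lambda$, so $\gamma\ge\frac18$, and that term is at most

$$\frac{(\Lambda/Z)^{1/4}}{2t}\le\frac{4\gamma}{t}\Big(\frac{t_1}t\Big)^{1/8}.$$

This rate is integrable in time. We absorb it by setting

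$$F=\eta(t)\,w\gamma,\qquad \eta(t)=\eta_1\exp\big(32(t_1/t)^{1/8}-32\big),$$

so that $e^{-32}\eta_1\le\eta\le\eta_1$. With $\zeta=Z-\Lambda$, we have $w\le e^{-\zeta}$ and $\gamma\le\zeta/(4\Lambda)$. Therefore

$$(\partial_t-\nabla^2-1)F\le-\frac{\eta w\gamma'}{16Z}\le-\frac{\eta w\,(1+\zeta)^{-9/4}}{64\Lambda^2},\qquad F^2\le\frac{\eta^2w\,\zeta^2e^{-\zeta}}{16\Lambda^2}.$$

The function $\zeta^2(1+\zeta)^{9/4}e^{-\zeta}$ is bounded. Hence $F$ is a subsolution of the Fisher equation once $\eta_1$ is below an absolute constant.

Take $\eta_1=c/t_1$ with $c$ small and absolute. Then $F\le\psi$ at $t=t_1$, by Eq. (18). Also $F=0$ at $Z=\Lambda$. Thus $\psi\ge F$ throughout the region.

*Step 3: conclusion.* For $Z\ge\Lambda+1$, we have $\gamma\ge1/(4\Lambda+4)$, so $\psi\ge c\Lambda^{-3}w$. On $\{Z=\Lambda+1\}$ we have $w=e^{-7}$, and therefore $\psi\ge c\Lambda^{-3}$. By Eq. (18), the same bound holds on $\{Z\le\Lambda+1,\ t=t_1\}$. The minimum principle for the heat equation extends it to $\{Z\le\Lambda+1,\ t\ge t_1\}$. Together with Eq. (18), this proves the lemma. ∎

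**Proof of Theorem 1.** We show that, for $k\le m$ and $t\le T$,

$$S[h_k]\le V_k\le\mu_ke^{L_k}S[h_k], \tag{19}$$

where $\mu_0=1$ and $\mu_{k+1}=\mu_k\max(1,8C_0/L_k)$.

For $k=0$, this follows from Eq. (6). Assume it for some $k<m$, and apply Lemma 1 to the data $h_{k+1}$ with $K=e^{L_k}$. Part (a) gives $V_{k+1}\ge S[h_{k+1}]$. Part (c), Lemma 3 and the inequality $L_k\ge12$ give

$$V_{k+1}\le\mu_k\min\{1,K\,S[h_k]\}\le8C_0\mu_kL_k^3\,S[h_{k+1}].$$

Since $e^{L_{k+1}}=L_k^4$, this proves Eq. (19) at level $k+1$.

Each step lowers $L_k$ by at least 2. So at most $4C_0$ indices $k<m$ have $L_k<8C_0$, and each of them contributes a factor at most $C_0$ to $\mu_m$. Consequently $\psi\le V_m\le C_1\psi$, with $C_1$ absolute.

For $k\ge m$, the data no longer change. Truncation at 1 preserves the conclusions of Lemma 1(a,b), so

$$0\le1-\psi/V_n\le(1-1/C_1)^{2^{n-m}}\le\exp(-2^{n-m}/C_1)\qquad(n\ge m).$$

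It remains to bound $m$. We may assume $T\ge12$. Let $j=\log^*T$, and let $\log^{(k)}$ denote the $k$-fold logarithm. The inequality $4\log(16M)\le16\log M$ holds for $M\ge e$. By induction, $L_k\le16\log^{(k)}T$ for $k\le\min(m,j-1)$. Unless the sequence has already stopped, we get $L_{j-1}\le16e$, then $L_j<15.1$, and then $L_{j+1}<12$. Hence $m\le\log^*T+1$. ∎

**Proof of Theorem 2.** Lemmas 1(a) and 2 give $\psi\le B_1\le CB\le C'\psi$ for all times. Repeated use of Lemma 1(a,b) gives

$$0\le1-\psi/B_n\le(1-1/C')^{2^{n-1}}.\qquad∎$$

**Proof of Theorem 3.** *(a)* The residual $\partial_t\Psi_n-\nabla^2\Psi_n-\Psi_n+\Psi_n^2$ equals $2|\nabla\Psi_0|^2/(1-\Psi_0)$ for $n=0$, and $(\Psi_n-\Psi_{n-1})^2$ for $n\ge1$. So every level is a supersolution of the Fisher equation, and $\Psi_n\ge\psi$. Comparison in Eq. (7) with $V=\Psi_n$ then gives $\Psi_{n+1}\le\Psi_n$.

We have $\Psi_0\le\min(1,\ell)/(1-\sup h)$. Lemma 2(a) and Eq. (10) therefore give

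$$\psi/\Psi_0\ge c\,(1-\sup h)/\max(1,T)\qquad\text{for }t\le T .$$

Now apply Lemma 1(b) $n$ times.

*(b)* We first show that one level can delay the front by only a bounded time. Suppose that $\Psi_n(\cdot,t)\ge\frac12$ on a unit ball. Since $\Psi_n$ is a supersolution of the heat equation, $\Psi_n\ge c(d)$ on that ball during $[t,t+1]$. Since $\Psi_n\le1$, Eq. (7) gives

$$(\partial_t-\nabla^2+1)\Psi_{n+1}\ge\Psi_n^2 .$$

By Duhamel's formula, $\Psi_{n+1}(\cdot,t+1)\ge c'(d)$ on the ball. From then on, $\Psi_{n+1}$ dominates the Fisher solution that starts from $c'$ times the indicator of the ball. That solution tends to 1 locally uniformly [2]. Hence there is $\tau=\tau(d)$, independent of $n$, such that $\Psi_{n+1}(\cdot,t+\tau)\ge\frac12$ on the same ball.

For large $t$, the heat-kernel formula gives $\ell\ge1$ on $|x|\le2t-\frac d2\log t-C$. It also gives $\ell\le Ct^{-d/2}e^{2t-|x|}$ everywhere. Since $\Psi_0\ge\ell/(1+\ell)$, we obtain

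$$\Psi_n(x,T)\ge\tfrac12\qquad\text{for }|x|\le2T-\tfrac d2\log T-2n\tau-C,$$

provided $T-n\tau$ is large. Together with $\Psi_n\le\Psi_0\le C\ell$, this locates the front of each fixed level.

On the other hand, $\psi\le CB$ by Lemmas 1(a) and 2(b). The upper bound on $\ell$ then gives

$$\psi(x,T)\le\tfrac14\qquad\text{for }|x|\ge2T-\tfrac{d+2}2\log T+C .$$

For $n\le(\log T)/(4\tau)$ and large $T$, the two regions overlap. ∎

**Nonnegative TDGL data.** Let $S$ now denote the scalar TDGL flow, with $0\le h\le1$, and put $D=\partial_t-\nabla^2-1+3V^2$. Then

$$DW=2V^3,\qquad D\psi=2V^3-(V-\psi)^2(2V+\psi).$$

Lemma 1(a) follows as before, and (b) holds with $r^2$ replaced by $r^2(3-r)/2$. Part (c) follows from $D(\mu KU)=\mu KU(3V^2-U^2)\ge2V^3$.

The TDGL solution is a supersolution of the Fisher equation, so Lemma 2(a) and all comparisons with $F$ remain valid. In the differential identities of Lemma 3, $U$ is replaced by $U^2\le U$, and $-2UP$ by $-4U^2P$. No inequality is affected.

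Thus $\psi\le V_m\le C_1\psi$ again. A bounded number of iterations of $r\mapsto r^2(3-r)/2$ brings $\frac32r$ below $e^{-1}$. After that, $\frac32r$ is at least squared at each step, and Theorem 1 follows.

## 4 Summary and Discussion

We have proved that the hierarchy of Puri and Wiese converges for both of their equations, and we have found the order of the number of levels it needs. For the Fisher equation this order is $\log T$. Every fixed level retains the incorrect delay of the singular-perturbation front, and the slow growth of $\log T$ is consistent with the good agreement reported in Ref. [1] at moderate times. For the TDGL equation the worst-case order is $T$, and individual levels can diverge.

We have also improved the hierarchy itself, using the same linear equation at each step. Raising the initial amplitude from level to level reduces $\log T$ to $\log^*T$, uniformly over initial conditions and dimensions. For localized Fisher data, a corrected starting point gives convergence that is uniform for all times. That hierarchy therefore captures the Bramson–Gärtner delay.

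Our bounds count linear equations rather than arithmetic operations. The constants in Lemmas 2 and 3 are large and have not been optimized, so we make no claim about practical running times. We have not shown that $\log^*T$ is optimal. Nor do we know whether a different hierarchy can achieve a sublinear number of levels for sign-changing or vector TDGL data.

## References

[1] S. Puri and K. J. Wiese, *Perturbative Linearization of Reaction-Diffusion Equations*, arXiv:cond-mat/0209524.

[2] D. G. Aronson and H. F. Weinberger, Adv. Math. **30**, 33 (1978).

[3] M. Bramson, Mem. Amer. Math. Soc. **44**, no. 285 (1983).

[4] J. Gärtner, Math. Nachr. **105**, 317 (1982).

[5] F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Netw. Heterog. Media **8**, 275 (2013).

[6] L. Mytnik, J.-M. Roquejoffre and L. Ryzhik, arXiv:2009.02042.

[7] K. Kawasaki, M. C. Yalabik and J. D. Gunton, Phys. Rev. A **17**, 455 (1978).

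[8] S. Puri, K. R. Elder and R. C. Desai, Phys. Lett. A **142**, 357 (1989).

[9] R. Bellman and R. Kalaba, *Quasilinearization and Nonlinear Boundary-Value Problems* (Elsevier, New York, 1965).

[10] A. S. Vatsala, M. A. Mahrous and H. Y. Alkahby, J. Appl. Math. Stoch. Anal. **10**, 179 (1997).

[11] X. Gonzalez, L. Kozachkov, D. M. Zoltowski, K. L. Clarkson and S. Linderman, arXiv:2508.16817.

[12] K. Etessami, A. Stewart and M. Yannakakis, arXiv:1201.2374, Lemma 3.7.

[13] J.-P. Liu, D. An, D. Fang, J. Wang, G. H. Low and S. Jordan, Commun. Math. Phys. **404**, 963 (2023).

[14] R. S. Hamilton, Commun. Anal. Geom. **1**, 113 (1993); for the noncompact case, B. Kotschwar, arXiv:math/0701335.

[15] X. Cao, B. Liu, I. Pendleton and A. Ward, arXiv:1510.07606.

[16] H. Guo, K. Wang and M. Zhou, arXiv:2610.27896.
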